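\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CHRone}{CHR$_1$($C$)}
\newcommand{\ask}{\mathit{ask}}
\newcommand{\tell}{\mathit{tell}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\Var}{\mathit{Var}}

\title{A simple decidability proof for single-headed CHR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider single-headed CHR with unification and without function symbols.
Gabbrielli, Mauro, Meo and Sneyers proved that the existence of a terminating
computation is decidable for this language, by bounding the repetitions needed
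along a branch of the computation. We give a short, self-contained proof of their
theorem. We forget the order in which rules are applied and keep only the tree of
applications, which acts on built-in stores as a closure operator. A subtree can
then be replaced by a smaller one without rearranging any computation. The same
argument covers the abstract and the theoretical semantics, and it lowers the bound
from $2^{\Theta(w^2(u+w))}$ to $2^{O(w\log(u+w+1))}$, for $u$ constants and maximal
arity $w\geq 1$.
\end{abstract}

\section{Introduction}

Constraint Handling Rules (CHR) \citep{fru98} is a language of guarded rules which
rewrite a multi-set of constraints while accumulating information in a built-in
store. Its dialect CHR($C$) has only variables and constants as terms, and only
equality as a built-in. This dialect is Turing complete, and so is single-headed CHR
with function symbols \citep{sne08,dgm09}.

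The combination of the two restrictions, denoted by \CHRone, is weaker. The main
theorem of \citet[Section 4.2]{gmms} says that a goal which has a terminating
computation also has one where no branch contains more than
\begin{equation}\label{eq:L}
L=\frac{2^{w(u+w)(w+3)}-1}{2^{w(u+w)}-1}=\sum_{k=0}^{w+2}2^{k\,w(u+w)}
\end{equation}
renamings of the same atom. Here $u$ is the number of constants and $w$ the maximal
arity (for $w=0$ we read $L$ as the sum). With a propagation history the bound is
$2^pL$, where $p$ is the number of propagation rules. Decidability follows.

Their proof is a pumping argument on computations. It attaches to each atom a
reactive sequence, which lists the stores before and after the steps of the atom's
descendants. These sequences are normalized by projection, removal of stuttering and
fusion, and then counted. A compression lemma produces a new computation from two
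nested atoms with equal normal forms, and a notion of degree shows that compression
makes progress. The lemmas are proved in a separate technical report. We know of no
other proof of the theorem.

In this paper we keep the idea of pumping, but apply it to an object without a
schedule. Once a rule has been chosen for each atom, the order of execution does not
affect the result. It is therefore enough to consider the tree of choices, which we
call a \emph{plan}. If a plan is cut at a node, its two parts need to exchange at most
$w+1$ facts about the variables of that node. The conditions which make such an
exchange correct refer to one part at a time. Hence two cuts with the same exchange
have interchangeable parts, and a smallest terminating plan cannot have two of them on
a branch.

The two tools are classical. The reading of a choice-free program as a closure
operator is due to \citet{srp91}, and the exchange of equalities on shared variables
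to \citet{no79}. We prove the little that we need of both, so no external result is
used.

\section{Syntax and semantics}

In this section we fix the language, following \citet{gmms}. A \emph{term} is a
variable or a constant. A \emph{built-in} is $\true$, $\false$ or an equation between
terms, and a \emph{store} is a finite conjunction of built-ins. An \emph{atom} is a
user-defined predicate applied to terms. A \emph{goal} is a finite multi-set of atoms
and built-ins. A \CHRone{} program consists of finitely many \emph{simplification} and
\emph{propagation} rules, respectively
\[
H\Longleftrightarrow g\mid b,k_1,\dots,k_m
\qquad\text{and}\qquad
H\Longrightarrow g\mid b,k_1,\dots,k_m ,
\]
where $H,k_1,\dots,k_m$ are atoms and $g,b$ are stores.

We write $B\models\phi$ when $B$ entails $\phi$ in the theory of equality, where
distinct constants have distinct values. We denote by $\Var(\cdot)$ the variables of
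an object, and by $\exists_{-X}B$ the result of quantifying the variables of $B$ which
are not in $X$. Throughout, a program $P$ and a goal $G$ are fixed. Their constants
form a set $K$ of size $u$, their atoms have arity at most $w$, and $P$ has $p$
propagation rules. Stores use only constants from $K$.

\medskip\noindent
{\bf Operational semantics of CHR.}
Let $h$ be an atom and let $r$ be a rule as above, renamed so that its variables $Y$
are fresh. We put
\[
\ask(h,r)=\exists Y\,(h=H\wedge g),\qquad \tell(h,r)=(h=H)\wedge b ,
\]
where $h=H$ equates corresponding arguments, and is $\false$ if the predicates differ.
A configuration contains a goal, a set of atoms with distinct identifiers, and a store
$B$. Initially these are $G$, $\emptyset$ and $\true$. The \emph{abstract} semantics
$\omega_o$ has three transitions.
\begin{description}
\item[Solve] moves a built-in from the goal to $B$.
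\item[Introduce] moves an atom from the goal to the set, giving it a new identifier.
\item[Apply] selects an identified atom $h$ and a fresh copy of a rule $r$ such that
$B\models\ask(h,r)$. It adds $h=H$ to $B$, adds the body of $r$ to the goal, and
removes $h$ if $r$ is a simplification rule.\footnote{Some presentations substitute the
matching into the body, or also add the guard to the store. This makes no difference
below. What matters is that the free variables of the ask occur in $h$, that the tell
and the new atoms involve only variables of $h$ and fresh ones, and that these data
commute with renaming.}
\end{description}
The \emph{theoretical} semantics $\omega_t$ \citep{duck04} also keeps a history, which
prevents a propagation rule from being applied twice to the same identified atom. A
computation is \emph{terminating} if it reaches an inconsistent store (it is
\emph{failed}), or a configuration with a consistent store, an empty goal and no
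applicable rule (it is \emph{successful}).

\medskip\noindent
{\bf Forests.}
The forest $F_\delta$ of a computation $\delta$ has a root for each atom of $G$. When
a rule is applied to the atom of a node, the node gets a child for each atom of the
body. For a propagation rule it gets one more child, which carries the same atom and
represents it from then on. (We omit the dummy leaves $\Box$ of \citet{gmms}, which
are never counted.) Two atoms are \emph{r-equal} if one is a renaming of the other.
The forest is \emph{$m$-repetitive} if $m$ is the largest number of nodes on one
branch whose atoms are pairwise r-equal.

\section{Single-headed CHR($C$)}

We treat $\omega_o$ and $\omega_t$ together. First we replace computations by plans,
and then we bound the repetitions in a smallest terminating plan.

\subsection{Some preparatory results}

We begin with two elementary properties of equations. Given a finite set $X$ of
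variables, an \emph{$X$-fact} is either $\false$ or an equation $x=t$ with $x\in X$
and $t\in(X\cup K)\setminus\{x\}$. If $|X|\leq w$, the number of $X$-facts is at most
\[
a=\max\{1,\,w(u+w)\}.
\]

\begin{lemma}\label{lem:facts}
{\rm (a)} For every store $B$, the formula $\exists_{-X}B$ is equivalent to the
conjunction of the $X$-facts entailed by $B$.
{\rm (b)} A sequence of $X$-facts, none of which is entailed by the conjunction of the
preceding ones, has length at most $|X|+1$.
\end{lemma}

\begin{proof}
The equations of a consistent store generate an equivalence relation on terms, with at
most one constant in each class.

(a) This is clear if $B$ is inconsistent. Otherwise, a valuation which satisfies the
entailed $X$-facts gives the same value to all the members of $X\cup K$ in a class.
Give this value to the rest of the class, or any common value if the class misses
$X\cup K$. The result satisfies $B$. The other implication is immediate.

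(b) Every fact except possibly the last leaves the conjunction consistent. So it
merges two classes of $X\cup K$, at least one of which has no constant. The number of
classes without a constant is initially $|X|$, and each such merge decreases it.
\end{proof}

A plan says which rule is to be applied to which atom, but not when.

\begin{definition}[Plan]
A \emph{plan} is a finite tree in which each node $v$ carries an atom $h_v$ and a set
of propagation rules, its \emph{history}. The rules of $P$ outside the history are
\emph{available} at $v$. Each node is idle or active.
\begin{itemize}
\item An \emph{idle} node has no children.
\item An \emph{active} node $v$ carries a fresh copy of an available rule $r$, and we
put $\ask(v)=\ask(h_v,r)$ and $\tell(v)=\tell(h_v,r)$. It has a child with empty
history for each atom of the body. If $r$ is a propagation rule, it has one more
child, with atom $h_v$. The history of this child is empty under $\omega_o$, and is
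that of $v$ extended by $r$ under $\omega_t$.
\end{itemize}
In a \emph{plan for $G$} the root is instead a special active node carrying $G$. Its
ask is $\true$, its tell is the conjunction of the built-ins of $G$, and its children
are the atoms of $G$, with empty histories. In both cases ``fresh'' means that the
rule copies share no variables with each other or with the atom or goal at the root.
\end{definition}

\begin{definition}[Runs and closed stores]
A \emph{run} of a plan $T$ from a store $c$ starts with $c$ and \emph{fires} active
nodes, one at a time, for as long as possible. A node can fire if it has not yet
fired, its parent (if any) has, and the current store entails its ask. Firing conjoins
its tell to the store.

A store $B$ \emph{enables} an active node $v$ of $T$ if it entails the asks of $v$ and
of all the ancestors of $v$ in $T$. It is \emph{closed} for $T$ if it entails the tell
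of every node that it enables.
\end{definition}

The next lemma is the closure operator property of \citet{srp91}, in our finite
setting.

\begin{lemma}\label{lem:closure}
All runs of $T$ from $c$ end in the same store $T(c)$, up to equivalence, and fire
exactly the nodes that $T(c)$ enables. The store $T(c)$ entails $c$ and is closed for
$T$. If $B$ is closed for $T$ and $B\models c$, then $B\models T(c)$.
\end{lemma}

\begin{proof}
Let $E$ be the last store of a run. Since the store only grows, $E$ entails $c$ and
enables every fired node. Since the run cannot continue, every node enabled by $E$ has
fired, by induction on its depth. So $E$ is closed. Now let $B$ be closed, with
$B\models c$. If $B$ entails the current store of the run, then it enables the next
node to fire, and so entails its tell. By induction $B\models E$. In particular the
last stores of any two runs entail each other.
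\end{proof}

We can now express termination without mentioning an order of execution.

\begin{definition}[Terminating plan]\label{def:term}
A plan $F$ for $G$ is \emph{terminating} if
\begin{enumerate}
\item $F(\true)\models\ask(v)$ for every active node $v$, and
\item either $F(\true)\models\false$, or $F(\true)\not\models\ask(h_v,r)$ for every
idle node $v$ and every rule $r$ available at $v$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:closure}, the first condition says that a run from $\true$ fires all
the active nodes.

\begin{lemma}\label{lem:plans}
If $G$ has a terminating computation, then it has a terminating plan. Conversely, if
$F$ is a terminating plan for $G$, then $G$ has a terminating computation $\delta$
such that each branch of $F_\delta$ is part of a branch of $F$.
\end{lemma}

\begin{proof}
Given a terminating computation, add the special root to its forest, and make each
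node to which a rule was applied active, with that rule copy. This gives a plan $F$.
At each Apply step, the store of the computation consists of conjuncts of the tells of
the root and of the nodes rewritten earlier. So we can fire the root and then all the
other active nodes, in the order of the computation. Thus condition 1 holds and
$F(\true)$ is the conjunction of all the tells. If the computation is failed, this
conjunction is inconsistent. If it is successful, this conjunction is its last store,
and the idle nodes are its remaining atoms, to which no available rule applies. So
condition 2 holds.

Conversely, follow a run of $F$ from $\true$. Simulate each firing by an Apply step
(omitted for the root), followed by Introduce steps for the new atoms and Solve steps
for the new built-ins. If the store becomes inconsistent, stop: the computation is
failed. Otherwise we end with an empty goal, the store $F(\true)$ and the atoms of the
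idle nodes. By condition 2 the computation is successful. In both cases its forest
consists of nodes and edges of $F$.
\end{proof}

\subsection{Decidability of termination}

Let $F$ be a plan for $G$ and let $n$ be a node other than the root. The \emph{cut} of
$F$ at $n$ is the pair of plans $(O,I)$, where the \emph{inside} $I$ is the subtree
rooted at $n$, and the \emph{outside} $O$ is obtained from $F$ by making $n$ idle and
deleting its proper descendants. Since rule copies are fresh, the variables common to
$O$ and $I$ are exactly those of $X=\Var(h_n)$.

\begin{definition}[Dialogue]
A \emph{dialogue} for $(O,I)$ is a sequence $e_1,\dots,e_k$ of $X$-facts, each marked
\emph{out} or \emph{in}, with the following properties, where $c_0=\true$ and
$c_i=e_1\wedge\dots\wedge e_i$.
\begin{description}
\item[(D1)] $c_{i-1}\not\models e_i$ for every $i$.
\item[(D2)] $O(c_{i-1})\models e_i$ if $e_i$ is marked \emph{out}, and
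$I(c_{i-1})\models e_i$ if it is marked \emph{in}.
\item[(D3)] $c_k$ entails every $X$-fact entailed by $O(c_k)$, and every $X$-fact
entailed by $I(c_k)$.
\end{description}
We call $c_k$ the \emph{result} of the dialogue.
\end{definition}

Every cut has a dialogue. Start with the empty sequence and, as long as (D3) fails,
append a fact which violates it, marked by a side which entails it. By
Lemma~\ref{lem:facts}(b) this stops after at most $w+1$ steps. By the same bound, for
a given $X$ the number of possible dialogues is at most
\[
N=\sum_{k=0}^{w+1}(2a)^k .
\]
Note that $N\leq L$. For $w\geq1$ this follows from \eqref{eq:L} and $2a\leq 2^a$, and
for $w=0$ both numbers are $3$.

\begin{example}
Consider the goal $q(U,V,W),\,s(U,V)$ and the program
\begin{verbatim}
        r1 @ q(X,Y,Z) <=> q(X,Y,Z)
        r2 @ q(X,Y,Z) <=> X = 0, s(Y,Z)
        r3 @ s(X,Y)   <=> X = 0 | Y = 0
\end{verbatim}
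The plan which rewrites $q$ by {\tt r1} and then {\tt r2}, and both $s$ atoms by
{\tt r3}, is terminating. Its cut at $q(U,V,W)$ has the dialogue
\[
U=0\ (\textit{in}),\qquad V=0\ (\textit{out}),\qquad W=0\ (\textit{in}).
\]
The cut at the second $q$ node has the same dialogue, up to renaming. The proof of
Theorem~\ref{thm:main} will accordingly remove the application of {\tt r1}.
\end{example}

The following lemma says that the result of a dialogue is all that either side learns
from the other. A formula is \emph{over} a plan if its free variables occur in that
plan.

\begin{lemma}\label{lem:cut}
Let $(O,I)$ be the cut of $F$ at $n$, and let $c$ be the result of a dialogue for it.
Assume that $O(\true)$ enables the parent of $n$. Then, for $S\in\{O,I\}$ and every
formula $\phi$ over $S$,
\[
F(\true)\models\phi\quad\text{if and only if}\quad S(c)\models\phi .
\]
The assumption holds whenever $F$ is terminating.
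\end{lemma}

\begin{proof}
Let $D=O(c)\wedge I(c)$ and let $S'$ be the side other than $S$. A valuation which
satisfies $S(c)$ satisfies $c$, and hence $\exists_{-X}S'(c)$, by (D3) and
Lemma~\ref{lem:facts}(a). So it can be turned into a solution of $D$ by changing only
variables of $S'$ outside $X$, and these do not occur in $S$. Therefore
\begin{equation}\label{eq:local}
D\models\phi\quad\text{if and only if}\quad S(c)\models\phi,
\qquad\text{for $\phi$ over $S$.}
\end{equation}
It remains to show that $D$ is equivalent to $B=F(\true)$.

The asks and tells of $S$ are over $S$, and $S(c)$ is closed for $S$. So by
\eqref{eq:local} $D$ is closed for both sides. A node enabled in $F$ is enabled in the
side where it is active, so $D$ is closed for $F$. By Lemma~\ref{lem:closure},
$D\models B$.

Conversely, $B$ is closed for $F$ and hence for $O$. So $B\models O(\true)$, and $B$
enables the parent of $n$. Thus a node which $B$ enables in $I$ is also enabled in
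$F$, and $B$ is closed for $I$ too. By Lemma~\ref{lem:closure}, $B\models c_i$ implies
$B\models O(c_i)\wedge I(c_i)$. By (D2) and induction on $i$ we get $B\models c$, and
then $B\models D$.

Finally, if $F$ is terminating, a run of $F$ from $\true$ fires the parent of $n$. Up
to that point it fires no node of $I$, so it is also the beginning of a run of $O$.
Hence $O(\true)$ enables the parent of $n$.
\end{proof}

The main theorem now follows by the pigeonhole principle.

\begin{theorem}[Decidability of termination]\label{thm:main}
Let $P$ be a \CHRone{} program and $G$ a goal. Let $M=N$ under $\omega_o$ and $M=2^pN$
under $\omega_t$. Then $G$ has a terminating computation in $P$ if and only if it has
a terminating computation $\delta$ such that $F_\delta$ is $m$-repetitive with
$m\leq M$. In particular one can require $m\leq L$ under $\omega_o$, and $m\leq 2^pL$
under $\omega_t$.
\end{theorem}

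\begin{proof}
One direction is trivial. For the other, by Lemma~\ref{lem:plans} we can choose a
terminating plan $F$ with the fewest nodes, and it suffices to show that no branch of
$F$ has more than $M$ nodes with r-equal atoms.

Suppose that one does. Choose a dialogue for the cut at each of these nodes, and
compare them after renaming the atoms to a single one. There are at most $M$ pairs
consisting of a history and a dialogue. So we find a node $n$ and a proper descendant
$n'$ with the same history, and a renaming $\rho$ which maps the atom and the dialogue
of $n'$ to those of $n$. Let $(O,I)$ and $(O',I')$ be the cuts at $n$ and $n'$, and
let $c$ and $c'$ be the results of their dialogues, so that $c=c'\rho$. We take $\rho$
to map the variables of $I'$ outside $h_{n'}$ to distinct new variables.

Replace the subtree $I$ of $F$ by $I'\rho$. We obtain a plan $F^*$ for $G$ with fewer
nodes, whose cut at $n$ is $(O,I'\rho)$. The dialogue chosen at $n$ is also a dialogue
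for this cut: the conditions on $O$ hold because it is a dialogue for $(O,I)$, and
those on $I'\rho$ hold because it is the renaming of a dialogue for $(O',I')$.

Lemma~\ref{lem:cut} applies to the two cuts of $F$. It also applies to this cut of
$F^*$, since its assumption concerns only $O$. So, for $\phi$ over $O$ and $\psi$ over
$I'$,
\begin{align*}
F^*(\true)\models\phi &\iff O(c)\models\phi \iff F(\true)\models\phi,\\
F^*(\true)\models\psi\rho &\iff (I'\rho)(c)\models\psi\rho
   \iff I'(c')\models\psi \iff F(\true)\models\psi .
\end{align*}
Every node of $F^*$ is either a node of $O$ other than $n$ or the copy of a node of
$I'$. Hence each entailment in Definition~\ref{def:term}, of an ask or of $\false$,
holds for $F^*$ exactly when the corresponding one holds for $F$. Thus $F^*$ is
terminating, which contradicts the choice of $F$.
\end{proof}

\begin{corollary}
Under both $\omega_o$ and $\omega_t$, it is decidable whether a goal has a terminating
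computation in a \CHRone{} program.
\end{corollary}

\begin{proof}
Up to renaming, only a finite and computable number $q$ of atoms can be formed with
the predicates and constants of $P$ and $G$. By the previous proof, a smallest
terminating plan has at most $qM+1$ nodes on each branch. The number of children of a
node is bounded in terms of $P$ and $G$. So there are finitely many candidate plans up
to renaming, and Definition~\ref{def:term} can be checked for each by performing one
run.
\end{proof}

As in \citet{gmms}, it follows that Turing machines have no weak termination
preserving encoding into \CHRone. That is, no computable map sends a machine and its
input to a program and a goal which have a terminating computation exactly when the
machine halts.

\section{Conclusions}

We have reproved the main theorem of \citet{gmms}, for both semantics and for both
failed and successful computations. The statement, the forests and the strategy of
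replacing a subtree by a lower one are theirs. Dialogues take the place of their
reactive sequences, and Lemma~\ref{lem:facts}(b) is the counterpart of their bound on
the length of such sequences.

The simplification comes from the fact that a dialogue is computed from two closure
operators, and does not record an execution. It has no stuttering to remove and no
steps to fuse, and the replacement of a subtree requires no interleaving of two
computations. Since the replacement removes nodes, the number of nodes can serve in
place of the degree of a forest.

Several earlier works contain ingredients of the argument. A plan is a finite
determinate agent in the sense of \citet{srp91}, and its closed stores are their
resting points. The construction of a dialogue is the equality propagation loop of
\citet{no79}, with the two sides of a cut in the role of the two solvers. Cutting and
pasting at two places with the same record of communication goes back to crossing
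sequence arguments such as those of \citet{hennie65}. In a neighbouring setting,
\citet{lmtu18} use forbidden patterns in derivation trees to decide termination of the
chase for linear existential rules.

Finally, the bound $N$ cannot be improved much. For $u\geq2$ and $w\geq1$, an atom
$s(X_1,\dots,X_w)$ can hold a counter with $w$ digits in base $u$. Use simplification
rules whose guards test the digits, and whose bodies contain $s(Y_1,\dots,Y_w)$ and
equations setting the $Y_i$ to the next value. For the goal
$s(X_1,\dots,X_w),X_1=0,\dots,X_w=0$, every terminating computation has a branch with
$u^w$ r-equal atoms. When also $u\geq w$ we have $N=u^{O(w)}$, so in this range only
the constant in the exponent can be lowered.

\begin{thebibliography}{9}

\bibitem[Di Giusto et~al.(2009)]{dgm09}
C.~Di Giusto, M.~Gabbrielli and M.~C. Meo.
Expressiveness of multiple heads in CHR.
In \emph{SOFSEM 2009}, LNCS 5404. Springer, 2009.

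\bibitem[Duck et~al.(2004)]{duck04}
G.~J. Duck, P.~J. Stuckey, M.~Garc\'ia de la Banda and C.~Holzbaur.
The refined operational semantics of Constraint Handling Rules.
In \emph{ICLP 2004}, LNCS 3132. Springer, 2004.

\bibitem[Fr\"uhwirth(1998)]{fru98}
T.~Fr\"uhwirth.
Theory and practice of Constraint Handling Rules.
\emph{Journal of Logic Programming} 37(1--3), 95--138, 1998.

\bibitem[Gabbrielli et~al.(2010)]{gmms}
M.~Gabbrielli, J.~Mauro, M.~C. Meo and J.~Sneyers.
Decidability properties for fragments of CHR.
\emph{Theory and Practice of Logic Programming} 10(4--6), 2010. arXiv:1007.4476.

\bibitem[Hennie(1965)]{hennie65}
F.~C. Hennie.
One-tape, off-line Turing machine computations.
\emph{Information and Control} 8(6), 553--578, 1965.

\bibitem[Lecl\`ere et~al.(2018)]{lmtu18}
M.~Lecl\`ere, M.-L. Mugnier, M.~Thomazo and F.~Ulliana.
A single approach to decide chase termination on linear existential rules.
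arXiv:1810.02132, 2018.

\bibitem[Nelson and Oppen(1979)]{no79}
G.~Nelson and D.~C. Oppen.
Simplification by cooperating decision procedures.
\emph{ACM Transactions on Programming Languages and Systems} 1(2), 245--257, 1979.

\bibitem[Saraswat et~al.(1991)]{srp91}
V.~A. Saraswat, M.~Rinard and P.~Panangaden.
Semantic foundations of concurrent constraint programming.
In \emph{POPL 1991}, 333--352. ACM, 1991.

\bibitem[Sneyers(2008)]{sne08}
J.~Sneyers.
Turing-complete subclasses of CHR.
In \emph{ICLP 2008}, LNCS 5366. Springer, 2008.

\end{thebibliography}

\end{document}
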